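\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bT}{\mathbf T}
\newcommand{\bM}{\mathbf M}
\newcommand{\dt}{\partial_t}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Blow-up from analytic data for the MG equation]{Finite-time blow-up from analytic data for the non-diffusive magneto-geostrophic equation}
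\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The non-diffusive magneto-geostrophic equation is locally well-posed for real-analytic data and ill-posed in every larger Gevrey class. We prove that its analytic solutions can blow up in finite time, with no force and no boundary. The data have the form $\cos(x_2+x_3)+g(x_1)\sin(x_2+x_3)$, where $g$ is analytic and arbitrarily small. At the blow-up time the kinetic energy diverges and the scalar leaves $H^\delta$ for every $\delta>0$. More generally, any real function in the Wiener algebra can be prescribed, up to a trigonometric polynomial, as a harmonic of the final state. The results are proved for a class of active scalar equations of order one. For large data they persist under a diffusion $(-\Delta)^\gamma$ with $\gamma\le\frac12$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In an active scalar equation, a scalar is carried by an incompressible flow that is computed from the scalar itself. If the velocity is one derivative rougher than the scalar and depends on it through an even symbol, the Cauchy problem may be well-posed only for real-analytic data. The Cauchy--Kowalewskaya argument then gives a solution until its lower bound for the radius of analyticity reaches zero. It does not say whether a singularity really forms, or what a singularity would look like. In this paper we answer both questions for a class of such equations which contains the magneto-geostrophic model of the geodynamo. The general results are Theorems~\ref{thm:prescribed}, \ref{thm:strong} and \ref{thm:weak}, and the main application is Theorem~\ref{thm:MG}.

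Let $\T=\R/2\pi\Z$ and $d\ge2$. The equations under study are
\begin{align}\label{eq:main}
\left\{\begin{array}{l}
\dt\theta+u\cdot\nabla\theta=-\kappa(-\Delta)^\gamma\theta,\\
u=\bT\theta,\qquad\theta(0,\bx)=\theta_0(\bx),
\end{array}\right.\qquad\bx\in\T^d,
\end{align}
where $\kappa\ge0$ and $0<\gamma\le\frac12$. Our main interest is in $\kappa=0$. The Fourier multiplier $\bT$ has a symbol $\widehat\bT:\Z^d\to\R^d$ such that
\begin{align}\label{eq:symbol}
\bk\cdot\widehat\bT(\bk)=0,\qquad|\widehat\bT(\bk)|\le C|\bk|,\qquad\bk\in\Z^d.
\end{align}

The motivating example is the model of Moffatt and Loper \cite{ML94,M08} for buoyancy in the fluid core of the Earth. It is the case $d=3$, $\kappa=0$, $\bT=\bM$ of \eqref{eq:main}, where for $k_3\ne0$
\begin{align}\label{eq:MGsymbol}
\widehat\bM(\bk)=\frac{1}{a^2k_3^2|\bk|^2+b^2k_2^4}
\begin{pmatrix}ak_2k_3|\bk|^2-bk_1k_2^2k_3\\-ak_1k_3|\bk|^2-bk_2^3k_3\\bk_2^2(k_1^2+k_2^2)\end{pmatrix},
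\end{align}
and $\widehat\bM(k_1,k_2,0)=0$. The positive constants $a=2\Omega$ and $b=\beta^2/\eta$ involve the rotation rate $\Omega$, the mean magnetic field $\beta$ and the magnetic diffusivity $\eta$. We call this the non-diffusive magneto-geostrophic (MG) equation; see \cite{FRV14} for a survey.

Friedlander and Vicol showed that the MG equation with a full Laplacian is globally well-posed \cite{FV11a}. Without diffusion, they proved local well-posedness for analytic data, a continuation criterion for analytic solutions, and Lipschitz ill-posedness in Sobolev spaces \cite{FV11b}. Friedlander, Suen and Wang \cite{FSW22} extended the ill-posedness to every Gevrey class $G^s$ with $s>1$. So the analytic class is the only Gevrey class in which the Cauchy problem is well-posed. Fractional diffusion is treated in \cite{FRV12}, special global solutions in \cite{L18}, and non-unique weak solutions in \cite{S11,IV15}. These works do not decide whether analytic solutions are global, and we know of no earlier example of singularity formation for the unforced MG equation.

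We show that analytic solutions need not be global. For every $T>0$ there is an arbitrarily small real-analytic function $g$ such that the solution of the non-diffusive MG equation with
\begin{align*}
\theta_0(\bx)=\cos(x_2+x_3)+g(x_1)\sin(x_2+x_3)
\end{align*}
is analytic on $[0,T)$ and satisfies
\begin{align*}
\lim_{t\uparrow T}\|u(t)\|_{L^1}=\infty,\qquad\lim_{t\uparrow T}\|\theta(t)\|_{H^\delta}=\infty\quad\text{for every }\delta>0.
\end{align*}
The singularity can also be prescribed. It can be rough enough to violate a given modulus of continuity, or mild enough that every Gevrey norm with $s>1$ stays bounded.

There has been much recent progress on singularities for related equations. For the incompressible porous media (IPM) equation, whose operator has order zero, blow-up with a smooth source was proved in \cite{CMZ24,ABC26}, and blow-up without a source in \cite{Z26,D26}. For the Euler equations see \cite{O26}. These theorems are stated for $C^\infty$ data, and the IPM solution of \cite{Z26} stays bounded in $C^\alpha$ for all $\alpha<1$. They do not apply to the MG equation in its class of well-posedness, and our mechanism is a different one.

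The paper is arranged as follows. Section~\ref{sec:prelim} fixes the function spaces and locates the zeros of a dispersion function. In Section~\ref{sec:prescribed} we construct solutions with a prescribed final singularity. The strategy is the one used for vortex sheets by Duchon and Robert \cite{DR88} (see also Caflisch and Orellana \cite{CO89}): work in a Wiener algebra, integrate the growing modes backward from the final time, and integrate the other modes forward. It needs a gap of size $|\bk|$ between the two groups of growth rates. The unstable modes used in \cite{FV11b,FSW22} lie near the parabola $k_2^2\approx|k_1|$, where the growth rates vary with $k_2^2/|k_1|$ and leave no such gap.

Our main observation is that a gap does appear on oblique frequency planes that contain the $k_1$-axis. Frequency planes were introduced for the MG equation in \cite{FRV12}, where they were chosen so that the symbol is bounded. On our planes it is unbounded, and at high frequency the linearized equation has the hydrostatic structure studied in \cite{R09,HN16}. Its dispersion relation is given by Legendre functions, and there is one dominant simple eigenvalue. A second difficulty is that the nonlinearity loses a derivative in each of the two variables of the plane, whereas the gap restores only one. We recover the other with a solution-dependent radius of analyticity, an idea of Chemin \cite{C04}. As the problem is not ordered in time, this radius has to be built along the iteration.

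In Section~\ref{sec:blowup} we choose the final singularity and derive the blow-up statements. In Section~\ref{sec:applications} we verify our hypotheses for the MG equation. There we also show that the lifespan estimate of \cite{FV11b,FSW22} is sharp, and we treat fractional diffusion and the constraint of zero vertical mean.

\section{Preliminaries}\label{sec:prelim}

We write $f=\sum\widehat f(\bk)e^{i\bk\cdot\bx}$ and $\Lambda=(-\Delta)^{1/2}$. The average over $y\in\T$ is denoted by $\langle\cdot\rangle$. The operator $\partial_y^{-1}$ multiplies the $m$-th Fourier coefficient by $1/(im)$ if $m\ne0$, and annihilates constants.

\begin{defn}\label{def:spaces}
For $\tau\ge0$, $s\ge1$ and a fixed $r>3$, let
\begin{align*}
\|f\|_{\A_\tau}=\sum_{\bk}e^{\tau|\bk|}|\widehat f(\bk)|,\qquad
\|f\|_{G^s_\tau}^2=\sum_{\bk\ne0}|\bk|^{2r}e^{2\tau|\bk|^{1/s}}|\widehat f(\bk)|^2.
\end{align*}
A \emph{weight} is an even function $W:\Z\to[1,\infty)$ with $W(0)=1$ and $W(k+k')\le W(k)W(k')$. For functions on $\T$, $\rho>0$ and $j\in\{0,1\}$ we also use
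\begin{align*}
\|f\|_W=\sum_kW(k)|\widehat f(k)|,\qquad\|h\|_{\rho,j}=\sum_m(1+|m|)^je^{\rho|m|}|\widehat h(m)|.
\end{align*}
The Banach algebra with norm $\|\cdot\|_{\rho,j}$ is called $X_{\rho,j}$.
\end{defn}

Thus $\A_0$ is the Wiener algebra and $G^s_\tau$ is the Gevrey space of \cite{FSW22}. The norm of $\A_{\tau'}$ controls that of $G^s_\tau$ if $\tau'>\tau$, and also if $s>1$ and $\tau'>0$.

\begin{defn}
An \emph{analytic solution} on $[0,T)$ is a real-valued solution of \eqref{eq:main} which, for each $T'<T$, belongs to $C^1([0,T'];\A_\tau)$ for some $\tau>0$.
\end{defn}

\begin{prop}\label{prop:unique}
Two analytic solutions on $[0,T)$ with the same datum coincide.
\end{prop}

\begin{proof}
Fix $T'<T$, and $\tau>0$ such that both solutions $\theta^1,\theta^2$ are in $C^1([0,T'];\A_{2\tau})$. Their difference satisfies
\[
\dt\vartheta+\kappa\Lambda^{2\gamma}\vartheta=-\bT\theta^1\cdot\nabla\vartheta-\bT\vartheta\cdot\nabla\theta^2.
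\]
By \eqref{eq:symbol}, the right side is bounded in $\A_{\tau'}$ by $M\|\Lambda\vartheta\|_{\A_{\tau'}}$, with one constant $M>0$ for all $\tau'\le\tau$ and $t\le T'$. Hence $\|\vartheta(t)\|_{\A_{\tau-Mt}}$ is nonincreasing, and $\vartheta=0$ for $t\le\min\{T',\tau/M\}$. Finitely many repetitions reach $T'$.
\end{proof}

We need the following classical properties of the Legendre function $P_\nu$, $\nu\in\R$; see \cite[Chapter XV]{WW27}. It is holomorphic in $\C\setminus(-\infty,-1]$ and real on $(-1,\infty)$. It satisfies $P_\nu(1)=1$, $P_1(\xi)=\xi$, $P_{-\nu}=P_{\nu-1}$ and
\begin{gather}
\big((1-\xi^2)P_\nu'\big)'+\nu(\nu+1)P_\nu=0,\label{eq:legendre}\\
P_\nu(\xi)=\big\langle(\xi-\sqrt{\xi^2-1}\cos y)^\nu\big\rangle\qquad\text{for }\xi>1.\label{eq:laplace}
\end{gather}
Using principal powers, define
\begin{align*}
D_\nu(z)=\big\langle(1-z^{-1}\cos y)^\nu\big\rangle,\qquad z\in\C\setminus[-1,1].
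\end{align*}

\begin{lem}\label{lem:zeros}
Let $\lambda>1$. There are $0\le\sigma'<\sigma$ such that $i\sigma$ is a simple zero of $D_\lambda$, $D_{-\lambda}(i\sigma)\ne0$, and $D_\lambda D_{-\lambda}$ has no other zero with $\im z>\sigma'$.
\end{lem}

\begin{proof}
The function $\xi=(1-z^{-2})^{-1/2}$ is holomorphic in $\C\setminus[-1,1]$, with $\re\xi>0$ and $d\xi/dz\ne0$. By \eqref{eq:laplace} we have $D_\nu(z)=\xi^{-\nu}P_\nu(\xi)$ for real $z>1$, and hence for all $z\notin[-1,1]$. Moreover $\xi\in(0,1)$ exactly when $z$ is purely imaginary, and $\zeta\mapsto\xi(i\zeta)$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$.

Let $\nu>0$, and suppose that $P_\nu(\xi_0)=0$ with $\re\xi_0>0$. Put $\alpha=(1-\xi_0)/2$ and $p(t)=P_\nu(1-2\alpha t)$ for $0\le t\le1$. Then $p(0)=1$, $p(1)=0$, and \eqref{eq:legendre} becomes
\[
\big(t(1-\alpha t)p'\big)'+\alpha\nu(\nu+1)p=0.
\]
Multiplying by $\bar p$ and integrating gives
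\begin{align*}
\int_0^1t|p'|^2\,dt=\alpha\int_0^1\big(t^2|p'|^2+\nu(\nu+1)|p|^2\big)\,dt.
\end{align*}
So $\alpha>0$ and $\xi_0\in(0,1)$. There are finitely many such zeros, and they are simple by \eqref{eq:legendre}.

Next let $0<\nu<\lambda$, and suppose that $P_\nu$ has a zero in $[0,1)$. Let $\xi_1$ be the largest one, so that $P_\nu'(\xi_1)>0$. Equation \eqref{eq:legendre} gives
\begin{align*}
(1-\xi_1^2)P_\lambda(\xi_1)P_\nu'(\xi_1)=-\big(\lambda(\lambda+1)-\nu(\nu+1)\big)\int_{\xi_1}^1P_\lambda P_\nu\,d\xi.
\end{align*}
This is impossible if $P_\lambda>0$ on $(\xi_1,1]$. Hence $P_\lambda$ has a zero in $(\xi_1,1)$. The choice $\nu=1$ shows that $P_\lambda$ vanishes somewhere in $(0,1)$. The choice $\nu=\lambda-1$ shows that its largest zero there exceeds every zero of $P_{-\lambda}=P_{\lambda-1}$ in $(0,1)$. Define $\sigma>0$ by letting $\xi(i\sigma)$ be that largest zero.
\end{proof}

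\section{Prescribed singularities for active scalar equations}\label{sec:prescribed}

Let $\be_1=(1,0,\dots,0)$ and fix a nonzero $\bn\in\Z^d$ with $n_1=0$. Put
\begin{align*}
\mu(k,m)=\widehat\bT_1(k\be_1+m\bn),\qquad(k,m)\in\Z^2.
\end{align*}
In addition to \eqref{eq:symbol}, we assume:
\begin{itemize}
\item[(C1)] $\widehat\bT$ is even, and $\widehat\bT(k\be_1)=0$ for all $k\in\Z$;
\item[(C2)] $\mu$ is bounded, and there is $\mu_\infty\in\R$ such that $\mu(k,m)\to\mu_\infty$ as $k\to+\infty$ for every fixed $m\ne0$;
\item[(C3)] $0<\mu(0,1)<\mu_\infty$.
\end{itemize}
We use the variables $x=x_1$ and $y=\bn\cdot\bx$. For a function $\phi(x,y)$ we write $\phi=\sum_k\phi_k(y)e^{ikx}$. For a function $h(y)$ we define the first harmonic
\begin{align*}
\ell(h)=\frac1\pi\int_0^{2\pi}h(y)\sin y\,dy=i\big(\widehat h(1)-\widehat h(-1)\big).
\end{align*}

\begin{thm}\label{thm:prescribed}
Assume \eqref{eq:symbol} and {\rm(C1)--(C3)}. There are constants $c,\rho_*>0$ with the following property. Let $T,\varepsilon>0$, let $W$ be a weight, and let $f$ be a real function on $\T$ with $\|f\|_W<\infty$. If $\kappa=0$, or if $\kappa>0$ is small enough in terms of $T$ and $\varepsilon$, then there is a real function $g$ on $\T$ with $\|g\|_{\A_{cT}}\le\varepsilon$ such that \eqref{eq:main} with
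\begin{align}\label{eq:data}
\theta_0=\cos y+g(x)\sin y
\end{align}
has an analytic solution $\theta=\cos y+\phi(t,x,y)$ on $[0,T)$. It extends to an element of $C([0,T];\A_0)$ and satisfies
\begin{align}\label{eq:mainbound}
\sum_{k\in\Z}W(k)\sup_{0\le t\le T}e^{c|k|(T-t)}\|\phi_k(t)\|_{\rho_*,0}\le\varepsilon.
\end{align}
Moreover, $\ell\big(\theta(T,x,\cdot)\big)-f(x)$ is a trigonometric polynomial.
\end{thm}

\begin{rem}
The function $\cos y$ is a steady state of the non-diffusive equation, with velocity $\mu(0,1)\cos y$ in the direction $\be_1$. Condition (C3) says that short waves in $x$ generate more velocity in this direction, per unit amplitude, than the steady state does. This mismatch is the source of the instability.
\end{rem}

We first linearize about $\cos y$, then solve the linear equation with conditions at both ends of $[0,T]$, and finally iterate. A rescaling of time replaces $(\bT,\kappa)$ by a constant multiple. So in the rest of this section we may assume that
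\begin{align*}
\mu(0,1)=1,\qquad\lambda:=\mu_\infty>1.
\end{align*}

If $\theta$ depends only on $(x,y)$, then $u\cdot\nabla\theta=u_1\partial_x\theta+(\bn\cdot u)\partial_y\theta$. Let $U$ be the multiplier with symbol $\mu(k,m)$. By \eqref{eq:symbol} and (C1),
\begin{align*}
u_1=U\theta,\qquad\bn\cdot u=V\theta:=-\partial_x\partial_y^{-1}U\theta.
\end{align*}
In particular $U\cos y=\cos y$ and $V\cos y=0$. Therefore $\theta=\cos y+\phi$ solves \eqref{eq:main} if and only if
\begin{align}\label{eq:phi}
\dt\phi_k+ikL_k\phi_k=\cN(\phi)_k,\qquad k\in\Z,
\end{align}
where, with $D_y=-i\partial_y$,
\begin{gather*}
L_kh=(\cos y)h+(\sin y)\,\partial_y^{-1}\mu(k,D_y)h,\\
\cN(\phi)=B(\phi,\phi)-\kappa\Lambda^{2\gamma}(\cos y+\phi),\qquad
B(\phi,\chi)=-U\phi\,\partial_x\chi-V\phi\,\partial_y\chi.
\end{gather*}
Here $\Lambda$ has the symbol $|k\be_1+m\bn|$. The operators $L_k$ are bounded on $X_{\rho,j}$, uniformly in $k$ and in bounded $\rho$. By (C2), $\sup_{m\ne0}|\mu(k,m)-\lambda|/|m|\to0$ as $k\to+\infty$. Hence $L_k$ converges in operator norm to
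\begin{align*}
Lh=(\cos y)h+\lambda(\sin y)\,\partial_y^{-1}h.
\end{align*}
Let $\sigma'<\sigma$ be given by Lemma~\ref{lem:zeros}.

\begin{thm}\label{thm:spectrum}
Let $0<\sinh\rho<\sigma$ and $j\in\{0,1\}$. The only point of the spectrum of $L$ on $X_{\rho,j}$ with $\im z>\max\{\sigma',\sinh\rho\}$ is $i\sigma$. It is an algebraically simple eigenvalue with an odd eigenfunction, and its Riesz projection $\Pi$ satisfies $\ell(\Pi\sin y)\ne0$.
\end{thm}

\begin{proof}
Let $\im z>\sinh\rho$. Then $\cos y-z$ has negative imaginary part in a neighborhood of the strip $|\im y|\le\rho$. Hence $(\cos y-z)^{-1}$ and
\[
E_z(y)=(1-z^{-1}\cos y)^\lambda
\]
belong to $X_{\rho,j}$, together with all their derivatives. Since $\partial_y^{-1}$ is compact, $L-z$ is a Fredholm operator of index zero. So $z$ lies in the spectrum only if it is an eigenvalue.

With primes on $E_z$ denoting $\partial_y$, we have $(\cos y-z)E_z'+\lambda(\sin y)E_z=0$ and $\partial_y^{-1}E_z'=E_z-D_\lambda(z)$. Therefore
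\begin{align}\label{eq:explicit}
(L-z)E_z'=-\lambda D_\lambda(z)\sin y.
\end{align}
Suppose that $D_{-\lambda}(z)\ne0$ and that $(L-z)h=\alpha\sin y$ for some $\alpha\in\C$. With $\psi=\partial_y^{-1}h$, so that $h=\langle h\rangle+\psi'$, this equation reads
\begin{align*}
\Big(\frac{\psi-\alpha/\lambda}{E_z}\Big)'=-\frac{\langle h\rangle}{E_z}.
\end{align*}
Averaging gives $\langle h\rangle D_{-\lambda}(z)=0$, so $\langle h\rangle=0$ and $\psi=\alpha/\lambda+AE_z$ for a constant $A$. As $\langle\psi\rangle=0$, we conclude that
\begin{align}\label{eq:solv}
h=AE_z',\qquad\alpha+\lambda AD_\lambda(z)=0.
\end{align}
Taking $\alpha=0$, we see that every eigenvalue with $\im z>\sinh\rho$ is a zero of $D_\lambda D_{-\lambda}$. At $z_0=i\sigma$, \eqref{eq:explicit} and \eqref{eq:solv} show that the kernel of $L-z_0$ is spanned by the odd function $E_{z_0}'$. They also show that $\sin y$ is not in the range of $L-z_0$.

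Differentiating \eqref{eq:explicit} in $z$, we find that $E_{z_0}'-\lambda D_\lambda'(z_0)\sin y$ is in this range. Since $D_\lambda'(z_0)\ne0$, the eigenfunction $E_{z_0}'$ is not. So the eigenvalue is algebraically simple. Taking the residue of $(z-L)^{-1}\sin y=E_z'/(\lambda D_\lambda(z))$ gives
\[
\Pi\sin y=\frac{E_{z_0}'}{\lambda D_\lambda'(z_0)}.
\]
Finally, for $m\ge1$,
\begin{align}\label{eq:tridiag}
L\sin my=\tfrac12\Big(1-\frac\lambda m\Big)\sin(m+1)y+\tfrac12\Big(1+\frac\lambda m\Big)\sin(m-1)y.
\end{align}
Write $E_{z_0}'=\sum_{m\ge1}\alpha_m\sin my$. Since $1+\lambda/m\ne0$, the eigenvalue equation determines $\alpha_2,\alpha_3,\dots$ linearly from $\alpha_1$. Hence $\ell(E_{z_0}')=\alpha_1\ne0$.
\end{proof}

From now on we fix numbers
\begin{align*}
\sigma'<c_1<c<c_2<\sigma,\qquad0<\sinh\bar\rho<c_1,\qquad\delta_0=\min\{c-c_1,c_2-c\}.
\end{align*}

\begin{lem}\label{lem:gap}
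There are constants $K_1,C$ such that for every $k\ge K_1$ there are a number $z_k$ with $\im z_k\ge c_2$ and a rank one projection $\Pi_k$ commuting with $L_k$, with $L_k\Pi_k=z_k\Pi_k$, for which the following holds. The function $\varphi_k=\Pi_k\sin y$ satisfies
\begin{align}\label{eq:rankone}
\|\varphi_k\|_{\bar\rho,1}\le C,\qquad|\ell(\varphi_k)|\ge C^{-1},\qquad\Pi_kh=\pi_k(h)\varphi_k,\quad|\pi_k(h)|\le C\|h\|_{\bar\rho/2,0}.
\end{align}
For all $\rho\in[\bar\rho/2,\bar\rho]$, $j\in\{0,1\}$ and $t\ge0$,
\begin{align}\label{eq:forward}
\|e^{-itL_k}(1-\Pi_k)h\|_{\rho,j}\le Ce^{c_1t}\|h\|_{\rho,j}.
\end{align}
\end{lem}

\begin{proof}
Consider first the four spaces with $\rho\in\{\bar\rho/2,\bar\rho\}$. By Theorem~\ref{thm:spectrum}, if $R$ is large, the spectrum of $L$ on each of them lies in $O_1\cup O_2$, where
\begin{align*}
O_1=\{|z|<R,\ \im z<c_1\},\qquad O_2=\{|z-i\sigma|<\sigma-c_2\}.
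\end{align*}
The resolvent of $L$ is bounded outside $O_1\cup O_2$. Since $L_k\to L$ in norm, the resolvents of $L_k$ exist there for large $k$ and converge uniformly. They are the restrictions of the resolvents on the largest space $X_{\bar\rho/2,0}$.

Let $\Pi_k$ be the Riesz projection of $L_k$ for $O_2$. It converges to $\Pi$ in norm, so it has rank one for large $k$, and its eigenvalue $z_k$ lies in $O_2$. Now \eqref{eq:rankone} follows from $\ell(\Pi\sin y)\ne0$, with $\pi_k(h)=\ell(\Pi_kh)/\ell(\varphi_k)$. The formula
\begin{align*}
e^{-itL_k}(1-\Pi_k)=\frac1{2\pi i}\oint_{\partial O_1}e^{-itz}(z-L_k)^{-1}\,dz
\end{align*}
gives \eqref{eq:forward} on the four spaces. The norm of an operator $S$ on $X_{\rho,j}$ equals $\sup_m\|Se^{imy}\|_{\rho,j}/\|e^{imy}\|_{\rho,j}$, which is log-convex in $\rho$ by H\"older's inequality. This gives \eqref{eq:forward} for the intermediate radii.
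\end{proof}

Fix $T>0$. By Lemma~\ref{lem:gap},
\[
d_k:=\ell(e^{-ikTL_k}\sin y)=e^{-ikTz_k}\ell(\varphi_k)+O(e^{c_1kT}).
\]
So there is a positive integer $K\ge K_1$, depending on $T$, such that
\begin{align}\label{eq:dk}
|d_k|\ge C^{-1}e^{kT\im z_k}\qquad\text{for }k\ge K.
\end{align}
Given real functions $f(x)$ and $F(t,x,y)$, we consider the two-point problem
\begin{align}\label{eq:twopoint}
\left\{\begin{array}{ll}
\dt\phi_k+ikL_k\phi_k=F_k&\text{on }[0,T],\\[2pt]
\phi_k(0)=0&\text{if }|k|<K,\\[2pt]
\phi_k(0)\in\C\sin y,\quad\ell(\phi_k(T))=\widehat f(k)&\text{if }|k|\ge K.
\end{array}\right.
\end{align}

Call $\rho:[0,T]\to[\bar\rho/2,\bar\rho]$ \emph{admissible} if it is absolutely continuous and nonincreasing. Put $w_k(t)=W(k)e^{c|k|(T-t)}$, and define
\begin{gather*}
|\phi(t)|_{\rho,j}=\sum_kw_k(t)\|\phi_k(t)\|_{\rho(t),j},\qquad[F]_{\rho,j}=\int_0^T|F(t)|_{\rho,j}\,dt,\\
\tn\phi_{\rho,j}=\sum_k\sup_{0\le t\le T}w_k(t)\|\phi_k(t)\|_{\rho(t),j}+\int_0^T\big(|\partial_x\phi|_{\rho,j}+|\rho'|\,|\partial_y\phi|_{\rho,j}\big)\,dt.
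\end{gather*}
Until the end of this section, constants may depend on $\bT$, $\bn$ and $T$, but not on $k$, $\rho$, $W$, $f$, $\varepsilon$ or $\kappa$.

\begin{prop}\label{prop:linear}
If $\|f\|_W+[F]_{\bar\rho/2,0}<\infty$, then \eqref{eq:twopoint} has a unique solution $\phi=\cS(f,F)$ with all $\phi_k\in C([0,T];X_{\bar\rho/2,0})$. It is real and depends linearly on $(f,F)$. For every admissible $\rho$ and $j\in\{0,1\}$,
\begin{align}\label{eq:linear}
\tn{\cS(f,F)}_{\rho,j}\le C_0\big(\|f\|_W+[F]_{\rho,j}\big).
\end{align}
\end{prop}

It is important below that the operator $\cS$ does not depend on $\rho$.

\begin{proof}
Since $\mu$ is real and even, the problem for $-k$ is the complex conjugate of the problem for $k$. So we take $k\ge0$. Uniqueness is clear for $k<K$, and follows from $d_k\ne0$ for $k\ge K$. Set
\begin{align*}
q_k(t)=w_k(t)\|F_k(t)\|_{\rho(t),j},\qquad N_k=W(k)|\widehat f(k)|+\int_0^Tq_k\,dt.
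\end{align*}
We first prove that
\begin{align}\label{eq:mode}
\sup_tw_k(t)\|\phi_k(t)\|_{\rho(t),j}+k\int_0^Tw_k(t)\|\phi_k(t)\|_{\rho(t),j}\,dt\le CN_k.
\end{align}
For $k<K$ this follows from Duhamel's formula, because $kL_k$ is bounded and $w_k$ and $\rho$ are nonincreasing.

For $k\ge K$ we write $\phi_k=\phi^{(1)}+\phi^{(2)}+\phi^{(3)}$. The first part is
\begin{align*}
\phi^{(1)}(t)=\int_0^te^{-ik(t-t')L_k}(1-\Pi_k)F_k(t')\,dt'-\int_t^Te^{-ik(t-t')z_k}\Pi_kF_k(t')\,dt',
\end{align*}
which solves the inhomogeneous equation. In the first integral we use \eqref{eq:forward} at the radius $\rho(t)\le\rho(t')$. In the second we use \eqref{eq:rankone}, by which $\Pi_k$ maps the largest of our spaces into the smallest. This gives
\begin{align}\label{eq:phi1}
w_k(t)\|\phi^{(1)}(t)\|_{\rho(t),j}\le C\int_0^Te^{-\delta_0k|t-t'|}q_k(t')\,dt'.
\end{align}
Also $\phi^{(1)}(0)=\alpha\varphi_k$ for a number $\alpha$ with $w_k(0)|\alpha|\le CN_k$. Let
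\[
\phi^{(2)}(t)=\alpha e^{-iktL_k}(1-\Pi_k)\sin y.
\]
Then $\phi^{(1)}(0)+\phi^{(2)}(0)=\alpha\sin y$, and \eqref{eq:forward} gives
\begin{align}\label{eq:phi2}
w_k(t)\|\phi^{(2)}(t)\|_{\rho(t),j}\le CN_ke^{-\delta_0kt}.
\end{align}
To meet the final condition, let
\begin{align*}
\phi^{(3)}(t)=\frac{\widehat f(k)-\ell\big(\phi^{(1)}(T)+\phi^{(2)}(T)\big)}{d_k}\,e^{-iktL_k}\sin y.
\end{align*}
The numerator is at most $CN_k/W(k)$ in modulus, and $\|e^{-iktL_k}\sin y\|_{\bar\rho,1}\le Ce^{kt\im z_k}$. By \eqref{eq:dk},
\begin{align}\label{eq:phi3}
w_k(t)\|\phi^{(3)}(t)\|_{\rho(t),j}\le CN_ke^{-\delta_0k(T-t)}.
\end{align}
The sum of the three parts solves \eqref{eq:twopoint}, and \eqref{eq:phi1}--\eqref{eq:phi3} imply \eqref{eq:mode}.

It remains to estimate the term with $\rho'$, for any $k\ge0$. Let $\omega_m(t)=w_k(t)(1+|m|)^je^{\rho(t)|m|}$. For almost every $t$,
\begin{align*}
\frac d{dt}\big(\omega_m|\widehat{\phi_k}(m)|\big)+|\rho'|\,|m|\,\omega_m|\widehat{\phi_k}(m)|\le\omega_m\big(k|\widehat{L_k\phi_k}(m)|+|\widehat{F_k}(m)|\big).
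\end{align*}
Integrating in $t$, summing in $m$ and using \eqref{eq:mode}, we obtain
\[
\int_0^T|\rho'|\,w_k\|\partial_y\phi_k\|_{\rho(t),j}\,dt\le CN_k.
\]
Summation in $k$ proves \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
It is enough to treat small $\varepsilon$, and to prove the bounds with $C\varepsilon$ in place of $\varepsilon$. After subtracting a trigonometric polynomial from $f$, we may assume that $\|f\|_W\le\varepsilon$. Let $0\le\kappa\le\varepsilon^2$.

\smallskip
\noindent{\bf Estimates on the nonlinearity.} The norms $|\cdot|_{\rho,j}$ are submultiplicative. Since $\mu$ is bounded,
\[
|U\phi|_{\rho,j}\le C|\phi|_{\rho,j},\qquad|V\phi|_{\rho,1}\le C|\partial_x\phi|_{\rho,0}.
\]
Also $|k\be_1+m\bn|^{2\gamma}\le|k|+|\bn||m|$. Hence, for $j\in\{0,1\}$ and any positive radius,
\begin{align}
|B(\phi,\chi)|_{\rho,j}&\le C\big(|\phi|_{\rho,j}|\partial_x\chi|_{\rho,j}+|\partial_x\phi|_{\rho,0}|\partial_y\chi|_{\rho,j}\big),\label{eq:bilinear}\\
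|\Lambda^{2\gamma}\chi|_{\rho,j}&\le C\big(|\partial_x\chi|_{\rho,j}+|\partial_y\chi|_{\rho,j}\big).\label{eq:diffusion}
\end{align}

\smallskip
\noindent{\bf The iteration.} Define
\begin{align*}
F^0=0,\qquad\phi^N=\cS(f,F^N),\qquad F^{N+1}=\cN(\phi^N).
\end{align*}
The increments are $\chi^0=\phi^0$ and $\chi^N=\phi^N-\phi^{N-1}=\cS(0,F^N-F^{N-1})$ for $N\ge1$. At the same time we define radii by
\begin{align*}
\rho_0(t)=\bar\rho\Big(1-\frac t{4T}\Big),\qquad\rho_{N+1}(t)=\rho_N(t)-\varepsilon^{-1/2}\int_0^t|\partial_x\chi^N(t')|_{\rho_N,0}\,dt'.
\end{align*}
We claim that, if $\varepsilon$ is small, every $\rho_N$ is admissible and
\begin{align}\label{eq:induction}
[F^N]_{\rho_N,1}\le\varepsilon\quad(N\ge0),\qquad[F^N-F^{N-1}]_{\rho_N,0}\le2^{1-N}\varepsilon\quad(N\ge1).
\end{align}
This is clear for $N=0$. Assume that it holds for all indices up to $N$. Proposition~\ref{prop:linear} gives $\tn{\chi^l}_{\rho_l,0}\le C_02^{1-l}\varepsilon$ for $0\le l\le N$. Therefore
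\begin{align*}
\rho_{N+1}(T)\ge\tfrac34\bar\rho-4C_0\varepsilon^{1/2}\ge\tfrac12\bar\rho,
\end{align*}
and $\rho:=\rho_{N+1}$ is admissible. Since $\rho\le\rho_l$ for $l\le N$ and $\phi^N=\sum_{l\le N}\chi^l$,
\begin{align}\label{eq:rhoprime}
|\rho'|=\frac{\bar\rho}{4T}+\varepsilon^{-1/2}\sum_{l=0}^N|\partial_x\chi^l|_{\rho_l,0}\ge\frac{\bar\rho}{4T}+\varepsilon^{-1/2}|\partial_x\phi^N|_{\rho,0}.
\end{align}
The norms $[\cdot]_{\rho,j}$ decrease when the radius does. So we may apply Proposition~\ref{prop:linear} again to the iterates already constructed, now with the radius $\rho$. We get
\begin{align}\label{eq:iterates}
\tn{\phi^l}_{\rho,1}\le2C_0\varepsilon\quad(l\le N),\qquad\tn{\chi^N}_{\rho,0}\le C_02^{1-N}\varepsilon.
\end{align}
By \eqref{eq:bilinear}, \eqref{eq:diffusion}, \eqref{eq:rhoprime} and \eqref{eq:iterates}, for any $\chi$ and $j\in\{0,1\}$,
\begin{align}\label{eq:key}
[B(\phi^N,\chi)]_{\rho,j}+\kappa[\Lambda^{2\gamma}\chi]_{\rho,j}\le C(\varepsilon+\varepsilon^{1/2}+\kappa)\tn\chi_{\rho,j}\le C\varepsilon^{1/2}\tn\chi_{\rho,j}.
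\end{align}
With $\chi=\phi^N$ and $j=1$ this gives
\[
[F^{N+1}]_{\rho,1}\le C\varepsilon^{3/2}+C\kappa\le\varepsilon.
\]
For $N=0$ the second bound in \eqref{eq:induction} at the index $1$ follows as well. For $N\ge1$,
\begin{align*}
F^{N+1}-F^N=B(\phi^N,\chi^N)-\kappa\Lambda^{2\gamma}\chi^N+B(\chi^N,\phi^{N-1}).
\end{align*}
The first two terms are covered by \eqref{eq:key} with $j=0$. For the last one we use \eqref{eq:bilinear} and $|\partial_y\phi^{N-1}|_{\rho,0}\le|\phi^{N-1}|_{\rho,1}$, which give
\[
[B(\chi^N,\phi^{N-1})]_{\rho,0}\le C\tn{\chi^N}_{\rho,0}\tn{\phi^{N-1}}_{\rho,1}.
\]
Altogether,
\begin{align*}
[F^{N+1}-F^N]_{\rho,0}\le C\varepsilon^{1/2}\tn{\chi^N}_{\rho,0}\le2^{-N}\varepsilon.
\end{align*}
The smallness required of $\varepsilon$ does not depend on $N$, so the claim is proved.

\smallskip
\noindent{\bf The limit.} Put $\rho_*=\bar\rho/2$. By \eqref{eq:induction}, $F^N$ converges in $[\cdot]_{\rho_*,0}$ to some $F$. By Proposition~\ref{prop:linear}, $\phi^N$ converges in $\tn\cdot_{\rho_*,0}$ to $\phi=\cS(f,F)$, and $\tn\phi_{\rho_*,0}\le2C_0\varepsilon$. This gives \eqref{eq:mainbound}. Since $|\partial_y\chi|_{\rho_*/2,0}\le C|\chi|_{\rho_*,0}$, the estimates \eqref{eq:bilinear} and \eqref{eq:diffusion} show that $\cN(\phi^N)\to\cN(\phi)$ in $[\cdot]_{\rho_*/2,0}$. Thus $F=\cN(\phi)$, and $\phi$ solves \eqref{eq:phi}.

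Each $\phi_k$ is continuous in time. By \eqref{eq:mainbound} and dominated convergence, $\theta=\cos y+\phi$ belongs to $C([0,T];\A_0)$, and to $C([0,T'];\A_\tau)$ for each $T'<T$ and some $\tau>0$. The equation then gives $\theta\in C^1([0,T'];\A_{\tau/2})$. The initial conditions in \eqref{eq:twopoint} say that $\phi(0)=g(x)\sin y$, and \eqref{eq:mainbound} at $t=0$ bounds $\|g\|_{\A_{cT}}$. The final conditions say that $\ell(\theta(T,x,\cdot))$ and $f$ have the same Fourier coefficients for $|k|\ge K$.
\end{proof}

\section{Blow-up in the analytic class}\label{sec:blowup}

Throughout this section we assume \eqref{eq:symbol} and (C1)--(C3). We fix $T,\varepsilon>0$ and let $c$ and $\kappa$ be as in Theorem~\ref{thm:prescribed}. By Proposition~\ref{prop:unique}, the solution in that theorem is the only analytic solution with its datum. We now make two opposite choices of $f$.

\begin{thm}\label{thm:strong}
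There is a real $g$ with $\|g\|_{\A_{cT}}\le\varepsilon$ such that the analytic solution with datum \eqref{eq:data} exists on $[0,T)$ and has the following properties.
\begin{itemize}
\item[(i)] As $t\uparrow T$, $\theta(t)$ converges uniformly to a function $\theta(T)$. For every $\delta>0$ we have $\theta(T)\notin H^\delta$ and $\|\theta(t)\|_{H^\delta}\to\infty$.
\item[(ii)] As $t\uparrow T$, $\|u(t)\|_{L^1}\to\infty$ and $\|\nabla\theta(t)\|_{L^1}\to\infty$.
\item[(iii)] The rate is essentially $(T-t)^{-1}$, in the sense that
\begin{align*}
\|u(t)\|_{L^\infty}\le\frac C{T-t},\qquad\text{but}\qquad\int_0^T\|u(t)\|_{L^1}^p\,dt=\infty\quad\text{for every }p>1.
\end{align*}
\end{itemize}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:prescribed} with $W=1$ and $f(x)=\sum_{l\ge1}l^{-2}\cos(2^lx)$. The functions $h_k(t)=\ell(\phi_k(t))$ are continuous on $[0,T]$, and
\begin{align}\label{eq:lacunary}
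h_{2^l}(T)=\frac1{2l^2}\qquad\text{for all large }l.
\end{align}
Up to a factor $\pm i$, the two terms of $h_k$ are the Fourier coefficients of $\theta$ at $k\be_1\pm\bn$. The coefficients of $\bn\cdot u$ at these frequencies are those of $\theta$ multiplied by $\mp k\mu(k,\pm1)$, and $\mu(k,\pm1)\to\mu_\infty>0$. Thus, for all large $k$,
\begin{align}\label{eq:lower}
k^\delta|h_k(t)|\le C\|\theta(t)\|_{H^\delta},\qquad k|h_k(t)|\le C\min\{\|u(t)\|_{L^1},\|\nabla\theta(t)\|_{L^1}\}.
\end{align}
The first inequality also holds at $t=T$. Taking $k=2^l$, letting $t\uparrow T$ and then $l\to\infty$, we obtain (i) and (ii).

The upper bound in (iii) follows from \eqref{eq:symbol} and \eqref{eq:mainbound}. For the lower bound put $Y(t)=\|u(t)\|_{L^1}$, and write the equation as
\[
\dt\theta=-\partial_x(u_1\theta)-\partial_y\big((\bn\cdot u)\theta\big)-\kappa\Lambda^{2\gamma}\theta.
\]
By \eqref{eq:mainbound}, $\theta$ and $u_1=U\theta$ are bounded. Hence $|h_k'|\le C(k+Y)$ for $k\ge1$. Together with \eqref{eq:lower}, this gives for large $k$
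\begin{align*}
|h_k(T)|\le C\Big(\frac{Y(t)}k+k(T-t)+\int_t^TY\,dt'\Big).
\end{align*}
Suppose that $Y\in L^p(0,T)$ with $p>1$, and choose $q\in(1,p)$. Averaging over $T-k^{-q}<t<T$ and using H\"older's inequality, we get
\begin{align*}
|h_k(T)|\le C\big(k^{-1+q/p}+k^{1-q}+k^{-q(1-1/p)}\big).
\end{align*}
All three exponents are negative, which contradicts \eqref{eq:lacunary}.
\end{proof}

\begin{thm}\label{thm:weak}
There is a real $g$ with $\|g\|_{\A_{cT}}\le\varepsilon$ such that the analytic solution with datum \eqref{eq:data} exists on $[0,T)$ and satisfies
\begin{align*}
\sup_{0\le t<T}\|\theta(t)\|_{G^s_\tau}<\infty\qquad\text{for all }s>1\text{ and }\tau>0,
\end{align*}
but has no extension to an analytic solution on a longer interval.
\end{thm}

\begin{proof}
The function $t/\log(e+t)$ is increasing and subadditive on $[0,\infty)$. So $W(k)=\exp\big(|k|/\log(e+|k|)\big)$ is a weight. Apply Theorem~\ref{thm:prescribed} with
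\[
f(x)=\sum_{k\ge1}k^{-2}W(k)^{-1}\cos kx.
\]
For $s>1$ and $\bk=k\be_1+m\bn$ we have $|\bk|^re^{\tau|\bk|^{1/s}}\le C_{s,\tau}W(k)e^{\rho_*|m|}$. Hence \eqref{eq:mainbound} gives the Gevrey bounds. The Fourier coefficients of $f$ do not decay exponentially, so $\theta(T)$ is not analytic.
\end{proof}

\begin{rem}\label{rem:modulus}
No modulus of continuity $\omega$ holds for all final states. Choose integers $k_1<k_2<\cdots$ with $\omega(\pi/k_l)\le4^{-l}$, and take $f=\sum_l2^{-l}\cos k_lx$. If $\theta(T)$ had a multiple of $\omega$ as a modulus of continuity, then $|h_k(T)|\le C\omega(\pi/k)$. This fails at $k=k_l$ for large $l$.
\end{rem}

\section{Applications to the magneto-geostrophic equation}\label{sec:applications}

\subsection{The non-diffusive MG equation}

The symbol \eqref{eq:MGsymbol} satisfies \eqref{eq:symbol}; see \cite{FV11b}. It is even and vanishes on the $k_1$-axis, so (C1) holds. Let $\bn=(0,p,q)$ with positive integers $p$ and $q$. For $\bk=(k,pm,qm)$ with $m\ne0$,
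\begin{align*}
\mu(k,m)=\frac{apq|\bk|^2-bp^2q\,km}{a^2q^2|\bk|^2+b^2p^4m^2}.
\end{align*}
This is bounded, and it tends to $\mu_\infty=p/(aq)$ as $k\to+\infty$. So (C2) holds. Finally $\mu(0,1)>0$, and
\begin{align*}
\frac{\mu_\infty}{\mu(0,1)}=1+\frac{b^2p^4}{a^2q^2(p^2+q^2)}>1,
\end{align*}
which is (C3). The inequality is strict because the mean magnetic field does not vanish. Taking $p=q=1$ in the results of Sections~\ref{sec:prescribed} and \ref{sec:blowup}, we arrive at the main theorem.

\begin{thm}\label{thm:MG}
Let $\Omega,\beta,\eta>0$. There is $c>0$ such that for all $T,\varepsilon>0$ there is a real-analytic $g:\T\to\R$ with $\|g\|_{\A_{cT}}\le\varepsilon$ for which the following holds. The non-diffusive MG equation on $\T^3$ with
\begin{align}\label{eq:MGdata}
\theta_0(\bx)=\cos(x_2+x_3)+g(x_1)\sin(x_2+x_3)
\end{align}
has a unique analytic solution on $[0,T)$, and this solution satisfies {\rm(i)--(iii)} of Theorem~\ref{thm:strong}. In particular,
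\begin{align*}
\lim_{t\uparrow T}\|u(t)\|_{L^2}=\infty,\qquad\lim_{t\uparrow T}\|\theta(t)\|_{H^\delta}=\infty\quad\text{for every }\delta>0.
\end{align*}
Other choices of $g$ with the same bound give the conclusion of Theorem~\ref{thm:weak}, or the conclusion of Theorem~\ref{thm:prescribed} for any real $f\in\A_0(\T)$.
\end{thm}

The local theory of \cite{FV11b,FSW22} gives a lifespan of at least $\tau/(CK_0)$ for data of size $K_0$ in $G^1_\tau$. The next result shows that this is sharp for $\tau\le1$, and that there is no global theory for small data in any Gevrey class.

\begin{cor}\label{cor:lifespan}
Let $\tau,K_0>0$. In each of the following cases there is an analytic datum whose non-diffusive MG solution satisfies {\rm(i)--(iii)} of Theorem~\ref{thm:strong} at the time $T$.
\begin{itemize}
\item[(a)] $\|\theta_0\|_{G^1_\tau}\le K_0$ and $T\le Ce^{\sqrt2\tau}\tau/K_0$, where $C$ does not depend on $\tau$ or $K_0$.
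\item[(b)] $\|\theta_0\|_{G^s_\tau}\le K_0$, where $s>1$ and $T>0$ are given arbitrarily.
\end{itemize}
\end{cor}

\begin{proof}
If $\theta$ is a solution, so is $A\theta(At,\bx)$ for $A>0$. Let $s=1$ in case (a), and put $A=K_0/(2\|\cos(x_2+x_3)\|_{G^s_\tau})$. Apply Theorem~\ref{thm:MG} with blow-up time $T'=2\tau/c$ in case (a), and $T'=AT$ in case (b). In both cases the $\A_{cT'}$ norm of $g$ controls the $G^s_\tau$ norm of $g(x_1)\sin(x_2+x_3)$. For small $\varepsilon$, the rescaled datum therefore has norm at most $K_0$, and it blows up at the time $T'/A$. In case (a) we have $\|\cos(x_2+x_3)\|_{G^1_\tau}=2^{(r-1)/2}e^{\sqrt2\tau}$, which gives the bound on $T$.
\end{proof}

\begin{rem}
We add some comments on Theorem~\ref{thm:MG}.
\begin{itemize}
\item The symbols $\widehat\bM_1$ and $\widehat\bM_3$ are bounded on our frequency plane, so $u_1$ and $u_3$ stay bounded. The component that blows up is $u_2$, which is parallel to the mean magnetic field.
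\item For the Euler equations, an analytic solution remains analytic as long as it is smooth; see for instance \cite{KV09}. Theorem~\ref{thm:weak} shows that this fails for the MG equation. So the continuation criterion of \cite[Section 2.1]{FV11b}, which compares a Sobolev-type norm with the initial radius, cannot be replaced by the mere boundedness of a Sobolev norm, or of a $G^s$ norm with $s>1$.
\item We do not claim that the blow-up is stable under perturbation of the data, or that $g$ can be taken entire. The IPM equation and the singular IPM equation of \cite{FSW22} do not satisfy (C1)--(C3), and our results say nothing about them.
\end{itemize}
\end{rem}

\subsection{The fractionally diffusive MG equation}

Let $\bT=\bM$ and $\kappa>0$ in \eqref{eq:main}. When $\gamma=\frac12$, data that are small compared with $\kappa$ have global smooth solutions \cite{FRV12}. The smallness cannot be dropped.

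\begin{thm}\label{thm:fractional}
For every $\kappa>0$ and $0<\gamma\le\frac12$ there is an analytic datum for which the analytic solution of the unforced fractionally diffusive MG equation satisfies {\rm(i)--(iii)} of Theorem~\ref{thm:strong} at a finite time.
\end{thm}

\begin{proof}
For large $A$, Theorem~\ref{thm:strong} with $T=\varepsilon=1$ applies to the equation with diffusivity $\kappa/A$. If $\theta$ is the resulting solution, then $A\theta(At,\bx)$ solves the equation with diffusivity $\kappa$ and blows up at the time $1/A$.
\end{proof}

\subsection{Zero vertical mean}

The datum \eqref{eq:MGdata} has zero mean in $x_3$. The solution may later acquire a vertical mean, which depends only on $t$ and $x_1$ and generates no velocity. This is consistent with the formulation in \cite{FSW22}. In \cite{FV11b} the scalar is assumed to have zero vertical mean. That constraint is enforced for all times by the equation
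\begin{align}\label{eq:projected}
\dt\theta+\mathbb P(u\cdot\nabla\theta)=0,\qquad u=\bM\theta,
\end{align}
where $\mathbb P$ removes the Fourier modes with $k_3=0$. The blow-up does not depend on which formulation is used.

\begin{thm}
Theorem~\ref{thm:MG} holds for \eqref{eq:projected}, with the datum \eqref{eq:MGdata} replaced by
\[
\theta_0=\big(1+g_1(x_1)\big)\cos(x_2+x_3)+g_2(x_1)\sin(x_2+x_3),
\]
where $g_1,g_2$ are real and $\|g_1\|_{\A_{cT}}+\|g_2\|_{\A_{cT}}\le\varepsilon$.
\end{thm}

\begin{proof}
On our plane $\mathbb P$ removes the modes with $m=0$. So $L_k$, $L$ and $\cN$ are replaced by $\mathbb PL_k$, $\mathbb PL$ and $\mathbb P\cN$, acting on functions with zero mean in $y$. The operators $\mathbb PL_k$ and $\mathbb PL$ couple only neighboring values of $m$. Hence they preserve the closed subspaces $X^\pm$ spanned by $e^{\pm imy}$, $m\ge1$. We have
\begin{align*}
Le^{\pm imy}=\tfrac12\Big(1-\frac\lambda m\Big)e^{\pm i(m+1)y}+\tfrac12\Big(1+\frac\lambda m\Big)e^{\pm i(m-1)y}.
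\end{align*}
By \eqref{eq:tridiag}, the isometry $e^{\pm imy}\mapsto\sin my$ conjugates $\mathbb PL$ on $X^\pm$ to the restriction of $L$ to odd functions. Since $L$ preserves parity and its dominant eigenfunction is odd, the spectral conclusions of Theorem~\ref{thm:spectrum} hold on each of $X^\pm$. There $\sin y$ is replaced by $e^{\pm iy}$, and $\ell(h)$ by $\widehat h(\pm1)$.

The proofs of Lemma~\ref{lem:gap} and Proposition~\ref{prop:linear} now apply on $X^+$ and $X^-$ separately. For $|k|\ge K$ we require the $X^\pm$ component of $\phi_k(0)$ to lie in $\C e^{\pm iy}$, and we prescribe $\widehat{\phi_k(T)}(\pm1)=\pm\widehat f(k)/(2i)$. Then $\ell(\phi_k(T))=\widehat f(k)$, and the datum has the stated form. The projection $\mathbb P$ does not increase any of our Fourier norms, and it does not affect the modes $m=\pm1$. So Proposition~\ref{prop:unique}, the iteration and the arguments of Section~\ref{sec:blowup} are unchanged.
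\end{proof}

\end{document}
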